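\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\id}{id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\row}{\mathsf{r}}

\begin{document}
\begin{center}
\begin{LARGE}
Exact bulk crystallization of penny packings\\[2mm] with minimal second moment
\end{LARGE}
\\[0.7cm]
Claude. Autonomous unpublished manuscript
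\end{center}

\begin{abstract}
Graham and Sloane conjectured that, for $n\ne4$, every packing of $n$ equal discs with \emph{minimal second moment} is a subset of the hexagonal lattice. We prove this for all but $o(n)$ of the discs. More precisely, outside a surface layer of vanishing relative thickness, every optimal packing coincides exactly with one hexagonal lattice, without vacancies and without strain. The conjecture remains open for the discs in the surface layer.
\end{abstract}

\section{Introduction}

This paper determines the interior structure of large packings of equal discs whose centres have the least possible second moment about their centroid.

The problem arises in the design of two-dimensional signal constellations of minimal average energy \cite{FGW}. It also describes the ground states of hard discs in a harmonic trap. Graham and Sloane \cite{GS} solved it for up to five discs and conjectured that for $n\neq4$ every optimal packing lies in the hexagonal lattice. Chow \cite{Chow} gave an algorithm for the best packings within the lattice. The unrestricted problem for six discs was settled only recently, with computer assistance, by Ayala Hoffmann and Henry Vilaxa \cite{AH}, and a reduction to finitely many candidate values for each fixed $n$ is given in \cite{SM}. We are not aware of an earlier result that places even a positive proportion of the discs of a large optimal packing on a lattice.

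The conjecture is a finite crystallization problem, cf.\ the survey \cite{BL}. Exact lattice ground states of finite clusters are known for sticky discs \cite{HR}. For interactions of longer range one mostly has asymptotic statements, or exact ones under boundary conditions that fit the lattice, see \cite{Theil,BPT} and the announcement \cite{MS}. For hard spheres with long-range attraction, Kubin and Ponsiglione \cite{KP} describe optimal packing on the macroscopic scale. In our problem every pair of discs interacts and the surface is free.

Our main result is Theorem~\ref{thm:main}. A bound on the energy alone cannot give it. The surface layer can only be estimated up to an error that is as large as the cost of a vacancy at the centre, or of a crack of width $n^{-1/2}$ through the whole cluster, and such a crack would move a large part of the discs off the lattice. We therefore use minimality in two further ways. A comparison with a repaired packing shows that the total wasted area in the bulk tends to zero. The balance of contact forces then shows that it is equal to zero. Both arguments combine the geometric rigidity estimate of Friesecke, James and M\"uller \cite{FJM} with a monotonicity of displacements along lattice lines, which comes from the hard core.

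\subsection{Notation}
We put $\rho=2/\sqrt3$ and, for $k\in\Z/6\Z$,
\[
e_k=\big(\cos\tfrac{k\pi}3,\sin\tfrac{k\pi}3\big),\qquad \nu_k=\tfrac1{\sqrt3}(e_k+e_{k+1}).
\]
Then $e_k=e_{k-1}+e_{k+1}$ and $\sum_{j=0}^2e_j\otimes e_j=\frac32\Id$. A \emph{lattice} is an image of $\Lambda_0=\Z e_0+\Z e_1$ under a rigid motion. It has $\rho$ points per unit area. A \emph{bond} is a pair of lattice points at distance one. We write $B_r(z)$ for open discs, $B_r=B_r(0)$, $B=B_1$, and $G^\lambda$ for the open $\lambda$-neighbourhood of a set $G$. Constants $c,C$ are positive and absolute. Constants $C'$ may depend on auxiliary parameters, but not on $n$.

\section{Model and results}

\subsection{Packings and their energy}
A \emph{packing} is a set $X\subset\R^2$ with mutual distances at least one. An $n$-point packing is \emph{optimal} if it minimizes $\sum_{x\in X}|x|^2$ among all $n$-point packings. Equivalently, it has minimal second moment about its centroid, and the centroid is $0$. We set
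\[
R=\sqrt{n/(\pi\rho)},\qquad W(z)=R^2-|z|^2,\qquad t(z)=(R-|z|)_+ ,
\]
so that optimal packings maximize $\sum_{x\in X}W(x)$.

\subsection{Contact forces}
Let $X$ be optimal. If $v\colon X\to\R^2$ satisfies $(x-x')\cdot(v(x)-v(x'))\ge0$ for all pairs at distance one, then the points $x+\tau v(x)$ form a packing for small $\tau>0$. Hence $\sum x\cdot v(x)\geq0$. By Farkas' lemma there are forces $\sigma_{xx'}\ge0$, vanishing unless $|x-x'|=1$, such that
\begin{equation}\label{eq:balance}
\sum_{x\in X}x\cdot v(x)=\sum_{\{x,x'\}}\sigma_{xx'}\,(x-x')\cdot(v(x)-v(x'))\qquad\text{for all }v\colon X\to\R^2 .
\end{equation}
This is the usual equilibrium stress of a packing, cf.\ \cite{Connelly,AH}.

\subsection{Main result}

\begin{theorem}\label{thm:main}
For every $\delta>0$ there is an $n_0$ with the following property. For every optimal packing $X$ with $n\ge n_0$ points there is a lattice $\Lambda$ such that
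\[
X\cap B_{(1-\delta)R}=\Lambda\cap B_{(1-\delta)R}.
\]
\end{theorem}

Since $\Lambda\cap B_{(1-\delta)R}$ has $(1-\delta)^2n+O(\sqrt n)$ points, we obtain an asymptotic form of the Graham--Sloane conjecture.

\begin{corollary}
All but $o(n)$ points of an optimal $n$-point packing lie on one lattice, and all but $o(n)$ of the discs touch six others.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:main} does not settle the conjecture in full. The proof keeps the surface layer of $X$ essentially as it is, and does not decide whether this layer continues the lattice. It uses compactness and gives no rate for $o(n)$.
\end{remark}

\section{Preparations}

\subsection{Voronoi cells}
Let $V_x$ be the Voronoi cell of a point $x$ of a packing $X$. We use the classical fact that $|V_x|\ge1/\rho$, with equality only for the regular hexagon of inradius $\frac12$, see \cite{FT,MSS}. Put
\[
C_x=V_x\cap B_1(x),\qquad d(x)=\rho|C_x|-1 .
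\]
We call $d(x)$ the \emph{excess} of $x$.

\begin{lemma}\label{lem:cell}
One has $0\le d(x)\le C$, and there are constants $d_0,c_2>0$ such that the following holds.
\begin{enumerate}
\item[a)] If $d(x)\le d_0$, we call $x$ \emph{regular}. Then $B_{3/2}(x)$ contains exactly six other points of $X$, the \emph{neighbours} of $x$, and they determine $V_x=C_x$. Up to an error $Cd(x)$ they form a regular hexagon of side one centred at $x$. Moreover, $d(x)\le C\max(|x'-x|-1)$, where $x'$ runs over the neighbours.
\item[b)] For every $x\in X$ and every smooth $f$,
\[
\rho\int_{C_x}f=(1+d(x))f(x)+c_2\Delta f(x)+O\big(d(x)(|\nabla f(x)|+\|\nabla^2f\|_\infty)+\|\nabla^3f\|_\infty\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $V_x\not\subset B_1(x)$, then $C_x$ contains the interior of the convex hull of $B_{1/2}(x)$ and a point at distance one from $x$. This set has area $\frac14(\sqrt3+\frac{2\pi}3)>\frac1\rho$. Otherwise $C_x=V_x$. Thus $d\ge0$, and $d=0$ only for the regular hexagon.

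By compactness, if $d(x)$ is small, then six points of $X$ are close to a regular unit hexagon about $x$, and all others have distance almost $\sqrt3$ or more from $x$. Let $1+\gamma$ be the largest distance of the six points from $x$. Consecutive ones subtend angles at least $\frac\pi3-C\gamma$, so all six angles are $\frac\pi3+O(\gamma)$. This gives $d(x)\le C\gamma$. The cell $V_x$ is obtained from a hexagon circumscribed about $B_{1/2}(x)$ by moving its sides outwards, one of them by $\gamma/2$. Hence $d(x)\ge c\gamma$, which proves a).

By a), the first and second moments of $C_x$ about $x$ differ by $O(d(x))$ from those of a regular hexagon. This is trivially true for irregular points as well. Taylor's formula gives b).
\end{proof}

\subsection{Energy estimates}

\begin{proposition}\label{prop:energy}
Let $X$ be optimal and $n$ large. Then
\begin{equation}\label{eq:budget}
\sum_{x\in X}t(x)d(x)\le CR,\qquad X\subset B_{R+C},\qquad \dist(z,X)<1\quad\text{for }z\in B_{R-1}.
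\end{equation}
If $X'\subset B_{R+C'}$ is a packing with $|\#X'-n|\le C'$, then
\begin{equation}\label{eq:compare}
\sum_{X'}W\le\sum_XW+O(R).
\end{equation}
\end{proposition}

\begin{proof}
For $x\in X\cap B_R$, Lemma~\ref{lem:cell} gives $(1+d(x))W(x)\le\rho\int_{C_x}W_++C+CRd(x)$. The last term is at most $\frac12d(x)W(x)$, except for the $O(R)$ points with $W(x)\le2CR$. Therefore
\[
\sum_XW\le\rho\int W_+-\frac12\sum_Xd\,W_+-\sum_XW_-+CR^2 .
\]
By averaging, some translate of $\Lambda_0$ has $\sum W_+\ge\rho\int W_+$. It has $n+O(R)$ points in $B_R$. We correct this number by adding or removing lattice points at bounded distance from $\partial B_R$, where $|W|\le CR$. This shows $\sum_XW\ge\rho\int W_+-CR^2$. Hence $\sum d\,W_++\sum W_-\le CR^2$, and the first estimate follows from $W_+\ge Rt$.

At most $CR/T$ points satisfy $|x|\ge R+T$. For a large constant $T$, the circle $\partial B_{R+T+1}$ thus contains a point at distance at least one from $X$. The outermost point of $X$ could be moved there, so $X\subset B_{R+C}$.

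The sets $C_x$ have disjoint interiors and area at least $1/\rho$. So every packing with at least $n$ points has a point with $|x|\ge R-1$. The same exchange now gives the third assertion. For \eqref{eq:compare}, remove outermost points from $X'$, or add points just outside $B_{R+C'+1}$, until there are $n$ points. Each step lowers $\sum W$ by at most $O(R)$.
\end{proof}

\subsection{Monotonicity along lattice lines}
For $\delta\le\frac1{10}$ we say that $X$ is \emph{$\delta$-close to $\Lambda$ on $G$} if every point of $X\cap G$ is within $\delta$ of $\Lambda$ and every point of $\Lambda\cap G$ is within $\delta$ of $X$. We then write $y(a)=a+u(a)$ for the point of $X$ nearest to $a\in\Lambda\cap G$. For a bond $\beta=(a,a+e)$ put
\[
\Delta_\beta u=u(a+e)-u(a),\qquad \gamma_\beta=|y(a+e)-y(a)|-1\ge0 .
\]
Expanding $|e+\Delta_\beta u|^2=(1+\gamma_\beta)^2$ gives
\begin{equation}\label{eq:bond}
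\gamma_\beta-\tfrac12|\Delta_\beta u|^2\le e\cdot\Delta_\beta u\le2\gamma_\beta .
\end{equation}
Thus $e\cdot u$ is nondecreasing in direction $e$ up to quadratic errors. This bounds point values by averages.

\begin{lemma}\label{lem:mean}
Let $N\ge1$. Suppose that $e\cdot(u(b+le)-u(b))\ge-S$ for all lattice segments $b,b+e,\dots,b+le$ in $B_{4N}(a)$, where $S\geq0$. Then
\[
|u(a)|\le CS+C\max_\Pi\Big|\frac1{\#\Pi}\sum_{b\in\Pi}u(b)\Big| ,
\]
where $\Pi$ runs over the parallelograms $\{a+ke+le':N\le k,l\le2N\}$ formed with adjacent lattice directions $e,e'$.
\end{lemma}

\begin{proof}
Write $e=e'+e''$ with the two directions adjacent to $e$. Then
\[
e\cdot u(a)\le S+(e'+e'')\cdot u(a+ke)\le3S+e'\cdot u(a+ke+le')+e''\cdot u(a+ke+le'').
\]
Average over $k,l$ and use all six directions $e$.
\end{proof}

\subsection{A rigidity estimate in the supremum norm}
We use two known inequalities. Let $G$ be convex with $B_s(z)\subset G\subset B_{3s}(z)$, and let $v\in H^1(G;\R^2)$. By \cite{FJM} there is a rotation $O$, and by the Korn--Poincar\'e inequality \cite{Resh} there is an affine map $A$ with skew-symmetric gradient, such that
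\begin{equation}\label{eq:known}
\int_G|\nabla v-O|^2\le C\int_G\dist^2(\nabla v,SO(2)),\qquad \int_G|v-A|\le Cs\int_G|\sym\nabla v| .
\end{equation}
The constants are uniform in this class of domains. Step~1 of the next proof constructs a reference configuration as in \cite{Theil}, and Step~2 is an estimate of the type proved in \cite{Kohn}.

\begin{proposition}\label{prop:rigid}
There are $\eta_0,r_0>0$ with the following property. Let $\Omega$ be convex with $B_r(z)\subset\Omega\subset B_{2r}(z)$, where $r\ge r_0$, and let $\sqrt r\le\lambda\le r$. Let $X$ be a packing with $\dist(\cdot,X)<1$ on $\Omega^\lambda$ and
\[
D:=\sum_{x\in X\cap\Omega^\lambda}d(x)\le\eta_0 .
\]
Then $X$ is $CrD/\lambda^2$-close to some lattice on $\Omega$, and $\sum_{\beta\subset\Omega}|\Delta_\beta u|^2\le CD^2/\lambda$.
\end{proposition}

\begin{proof}
\textit{Step 1: Labels.} All points of $X\cap\Omega^\lambda$ are regular. The triangles formed by a point and two consecutive neighbours triangulate a region containing $\Omega^{\lambda-5}$, with six triangles at each vertex. This set is simply connected. So there is a continuous map $\varphi$ on it which sends each triangle affinely, and preserving orientation, onto a unit triangle of $\Lambda_0$. On a triangle with vertex $x$ we have $\dist(\nabla\varphi,SO(2))\le Cd(x)$.

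\textit{Step 2: Integral estimates.} Let $G\subset\Omega^{\lambda-8}$ be a domain as in \eqref{eq:known}, with $s$ large. Let $D_G$ and $Q_G$ be the sums of $d$ and of $d^2$ over the points within distance $2$ of $G$. We claim that for some rigid motion $F$ the map $u=\id-F\circ\varphi$ satisfies
\begin{equation}\label{eq:integral}
\int_G|\nabla u|^2\le CQ_G,\qquad\int_G|u|\le CsD_G .
\end{equation}
By \eqref{eq:known} and Poincar\'e's inequality we can arrange the first estimate together with $\|u\|_{L^2(G)}\le Cs\sqrt{Q_G}$. We have $|\sym\nabla u|\le C(\dist(\nabla\varphi,SO(2))+|\nabla u|^2)$ and $Q_G\le D_G$. Hence $\int_G|u-A|\le CsD_G$ for some $A$ as in \eqref{eq:known}. Since $D_G\le Cs\sqrt{Q_G}$, the number $\alpha=|\nabla A|$ is at most $C\sqrt{Q_G}/s$. Now compose $F$ with a rigid motion that equals $\id+A+O(\alpha^2s)$ near $G$. This replaces $u$ by $u-A+O(\alpha|u|+\alpha^2s)$ and changes $\nabla u$ by $O(\alpha)$, which proves \eqref{eq:integral}.

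\textit{Step 3: Pointwise estimates.} Regard $F\varphi(x)$ as the lattice label of $x$. The first inequality in \eqref{eq:bond} holds for neighbours. The proof of Lemma~\ref{lem:mean} uses only paths with two straight pieces, which we can follow in $X$. They stay within distance $6N$ of their starting point, and different labels belong to different points. Therefore \eqref{eq:integral} yields
\begin{equation}\label{eq:point}
|u(x)|\le C\big(Q_G+sD_G/\lambda'^2\big)\qquad\text{if }x\in X,\ B_{\lambda'}(x)\subset G,\ \lambda'\ge20 .
\end{equation}
Let $m$ be the maximum of $d(x)\dist(x,\partial\Omega^\lambda)$ over $X\cap\Omega^\lambda$. Let it be attained at $x$, with distance $3s$. If $s$ is bounded by a constant, then $m\le CD$. Otherwise apply \eqref{eq:point} with $G=B_s(x)$ to $x$ and its neighbours. Here $Q_G\le Dm/s$, so Lemma~\ref{lem:cell} gives $m=3s\,d(x)\le CDm+CD$. For small $\eta_0$ we again get $m\le CD$.

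Finally take $G=\Omega^{\lambda/2}$. Then $Q_G\le CD^2/\lambda$, and \eqref{eq:point} gives $|u|\le CrD/\lambda^2$ on $X\cap\Omega^{\lambda/4}$. Every point $a\in F\Lambda_0\cap\Omega$ lies within distance one of some $x\in X$, so $a$ is the label of $x$ or of one of its neighbours. The assertions follow with the lattice $F\Lambda_0$.
\end{proof}

\begin{remark}\label{rem:two}
Let $X$ be $\delta$-close to both $\Lambda$ and $\Lambda'$ on a disc of large radius $r$. The nearest point correspondence between the two lattices preserves unit distances there, so it is a rigid motion. This motion rotates by $O(\delta/r)$, and it moves points of the concentric disc of radius $r'\ge r$ by $O(\delta r'/r)$.
\end{remark}

\section{Proof of the main result}

\subsection{Outline of the proof}
By \eqref{eq:budget} the total excess in $B_{(1-\delta)R}$ is bounded. In Section~\ref{sec:one} we show that it tends to zero. The displacement from a lattice has size $1/R$ away from isolated defects, and after rescaling it has an integrable limit $U$. We replace the core of $X$ by the lattice and make room for it by pushing thin sectors of the surface layer outwards. The gain is a weighted total excess, while the cost is controlled by the integral of $|U|$ near the surface, which is small.

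In Section~\ref{sec:two} we test \eqref{eq:balance} with the displacement itself. The forces exerted by a thin surface layer are too weak to keep bonds in the core open. This leaves a quadratic inequality for the excess, and an iteration shows that the displacement vanishes.

Lattice lines that are almost tangent to the surface need separate care in both parts. For this reason we work on discs from which six caps have been cut off.

\subsection{The excess vanishes in the bulk}\label{sec:one}

\begin{proposition}\label{prop:vanish}
Let $X_n$ be optimal packings with $n\to\infty$. Then for every $\delta>0$
\[
\sum_{x\in X_n\cap B_{(1-\delta)R}}d(x)\to0 .
\]
\end{proposition}

\begin{proof}
We pass to subsequences without mention. By \eqref{eq:budget} the measures $\sum_xd(x)\delta_{x/R}$ converge vaguely on $B$ to a measure $\mu$ with $\int(1-|z|^2)\,d\mu<\infty$. We have to show that $\mu=0$.

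\medskip
\textit{Step 1: The limiting displacement.}
The set $P=\{p:\mu(\{p\})\ge\eta_0\}$ is locally finite in $B$. Proposition~\ref{prop:rigid} applies to the dilate by $R$ of a small disc about any point of the connected set $B\setminus P$. By Remark~\ref{rem:two} and chains of such discs, there are lattices $\Lambda_n$ such that $X_n$ is $O(1/R)$-close to $\Lambda_n$ on $RK$, for each compact $K\subset B\setminus P$. After rotating $X_n$, and accordingly $\mu$ and $P$, we may assume that $\Lambda_n$ is a translate of $\Lambda_0$.

The local lattices differ from $\Lambda_n$ by rotations of size $O(R^{-2})$. So if $\overline{B_{2r}(z)}\subset B\setminus P$ has $\mu$-measure less than $\eta_0$, the displacement $u_n$ satisfies
\begin{equation}\label{eq:quad}
\limsup_{n\to\infty}R\sum_{\beta\subset RB_r(z)}|\Delta_\beta u_n|^2\le C\mu\big(\overline{B_{2r}(z)}\big)^2/r .
\end{equation}
Set $U_n(z)=Ru_n(a)$ when $Rz$ lies in the Voronoi cell of $a\in\Lambda_n$. Then $U_n\overset{*}{\rightharpoonup}U$ in $L^\infty_{\rm loc}(B\setminus P)$. By \eqref{eq:bond} and \eqref{eq:quad}, $\partial_e(e\cdot U)\ge0$ in $B\setminus P$ for each lattice direction $e$.

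Almost every line in direction $e$ misses $P$. So $e\cdot U$ is nondecreasing on almost every such chord of $B$, and Lemma~\ref{lem:mean} holds for $U$ at almost every point, with $S=0$ and with integral averages. The parallelograms keep a fixed distance from their base point. Hence $U$ is bounded near each point of $P$, that is, $U\in L^\infty_{\rm loc}(B)$, and
\begin{equation}\label{eq:supU}
\|U\|_{L^\infty(B_{2r}(z))}\le Cr^{-2}\int_{B_{20r}(z)}|U|\qquad\text{if }B_{20r}(z)\subset\subset B .
\end{equation}
The measures $m_j=\partial_{e_j}(e_j\cdot U)$ are nonnegative on $B$, and $\dv U=\frac23(m_0+m_1+m_2)$. Testing with a cut-off function gives
\begin{equation}\label{eq:noatom}
(\dv U)\big(\overline{B_r(z)}\big)\le Cr\|U\|_{L^\infty(B_{2r}(z))} .
\end{equation}

\medskip
\textit{Step 2: The gain from replacing the core.}
Write $f_R=f(\cdot/R)$. For $f\in C_c^\infty(B)$ we sum Lemma~\ref{lem:cell}\,b) for $f_R$ over $X_n$ and over $\Lambda_n$. The cells cover the support of $f_R$, and the sums of $\Delta f_R$ tend to $\rho\int\Delta f=0$. We obtain
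\[
\sum_{\Lambda_n}f_R-\sum_{X_n}f_R\to\int f\,d\mu .
\]
If $f$ vanishes near $P$, Taylor's formula shows that the left side also tends to $-\rho\int\nabla f\cdot U$. Since $\dv U$ has no atoms by \eqref{eq:noatom},
\begin{equation}\label{eq:mu}
\mu=\rho\dv U+\sum_{p\in P}\mu(\{p\})\,\delta_p .
\end{equation}

Next we show that $U\in L^1(B)$. Let $e$ be a lattice direction. If $z\cdot e\ge\frac14$, the midpoint of the chord through $z$ in direction $e$ lies in $B_{0.99}$, where $U$ is bounded. The part of this chord beyond any of its points $q$ with $q\cdot e\geq0$ has length at most $4(1-|q|^2)$. Integrating $\partial_e(e\cdot U)$ from the midpoint, we find
\[
\int_{B\cap\{z\cdot e\ge1/4\}}|e\cdot U|\le C\|U\|_{L^\infty(B_{0.99})}+C\int(1-|q|^2)\,d\mu(q)<\infty .
\]
Every $z$ with $|z|\ge\frac12$ satisfies $z\cdot e\ge\frac14$ for two independent directions $e$. This proves the claim.

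For small $s>0$ and $0<L\ll s$ let
\[
\Omega=\{z:\ |z|<1-L,\ \ z\cdot\nu_k<1-s\ \text{ for all }k\}.
\]
We exclude countably many values of $s$ and $L$, so that $\partial\Omega\cap P=\emptyset$. Let $A_n=\Lambda_n\cap R\Omega$, and let $Y_n$ consist of the points of $X_n$ whose nearest point of $\Lambda_n$ is not in $A_n$. Split a smooth function $f$ into a part in $C_c^\infty(\Omega)$ and a part that vanishes near $P\cap\Omega$. The two limits above and \eqref{eq:mu} give
\begin{equation}\label{eq:gain}
\sum_{A_n}f_R-\sum_{X_n\setminus Y_n}f_R\to-\rho\int_\Omega\nabla f\cdot U+\sum_{p\in P\cap\Omega}f(p)\mu(\{p\}).
\end{equation}
For $f=1$ this shows that $\#A_n+\#Y_n-n$ is bounded. For $f=1-|z|^2$, so that $W=R^2f_R$, denote the limit by $\mathcal G(\Omega)$. As $U\in L^1(B)$, we may integrate by parts without boundary terms, and \eqref{eq:mu} yields
\begin{equation}\label{eq:G}
\lim_{s\to0}\lim_{L\to0}\mathcal G(\Omega)=\int(1-|z|^2)\,d\mu .
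\end{equation}

\medskip
\textit{Step 3: A field that makes room for the new core.}
The boundary of $\Omega$ consists of six flat sides with normals $\nu_k$ and six arcs around the directions $e_k$. Each flat side subtends an angle $2\theta$ at the origin, with $\theta$ of order $\sqrt s$. An \emph{exit} is a bond $(a,b)$ with $a\in A_n$ and $b=a+e\notin A_n$. After scaling by $1/R$ it crosses $\partial\Omega$. If it crosses the $k$-th flat side, then $e\in\{e_k,e_{k+1}\}$. If it crosses the $k$-th arc, then $e\in\{e_{k-1},e_k,e_{k+1}\}$.

Cover each of these twelve pieces by finitely many discs $B_{r_i}(z_i)$ centred on it, with $r_i=(1-|z_i|)/100$, such that the discs $B_{20r_i}(z_i)$ have overlap at most $C$. Put
\[
w_i=C_1\Big(1+r_i^{-2}\int_{B_{20r_i}(z_i)}|U|\Big).
\]
We claim that, for a large absolute constant $C_1$ and large $n$,
\begin{equation}\label{eq:exit}
R|u_n(b)|\le w_i/2\qquad\text{for all exits that cross $\partial\Omega$ in }B_{r_i}(z_i).
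\end{equation}
Indeed, near a point $z\in\partial\Omega$ apply Lemma~\ref{lem:mean} with $N=rR$, where $r$ is small and fixed. The averages of $U_n$ converge, uniformly in the base point, to averages of $U$. By \eqref{eq:quad}, \eqref{eq:noatom} and \eqref{eq:mu}, the term $RS$ is at most $C'r+o(1)$. Now \eqref{eq:exit} follows from \eqref{eq:supU} and the compactness of $\partial\Omega$.

To each disc we attach open sectors. A sector has a unit axis $\nu$, a half-angle $\phi$, and an apex in $B_{r_i}(z_i-4r_i\nu)$ which will be chosen in Step~4.
\begin{itemize}
\item For a disc on the $k$-th flat side we take one sector, with $\nu=\nu_k$ and $\phi=\frac\pi4$.
\item For a disc on the $k$-th arc we take two sectors, with $\nu=\nu_{k-1}$ and $\nu=\nu_k$, and with $\phi=\frac\pi6+\frac\theta2$.
\end{itemize}
Each sector $\Sigma$ contains a neighbourhood of the closure of its disc. In the first case $\diam(\Sigma\cap B)\le Cr_i$. In the second case all directions in $\Sigma$ make an angle at most $\frac\pi2-\frac\theta2$ with $z_i$, so $\diam(\Sigma\cap B)\le Cr_i/\theta$. Denote the axis of $\Sigma$ by $\nu_\Sigma$ and the weight $w_i$ of its disc by $w_\Sigma$, and set
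\[
g=\sum_\Sigma w_\Sigma\,\nu_\Sigma\,\chi_\Sigma .
\]
The bounded overlap gives
\begin{equation}\label{eq:cost}
\sum_\Sigma w_\Sigma\diam(\Sigma\cap B)^2\le\mathcal C(\Omega):=C\int_{B\setminus B_{1-2s}}(1+|U|)+\frac Cs\int_{B\setminus B_{1-2L}}(1+|U|).
\end{equation}

Since $L\ll s$, a sector can only come close to its own piece of $\partial\Omega$ and to the two adjacent pieces. By the above list of exit directions, every sector containing $y(b)/R$ therefore satisfies $\nu_\Sigma\cdot e\ge0$. One of the sectors attached to the disc in \eqref{eq:exit} has $\nu_\Sigma\cdot e=\sqrt3/2$. Hence
\begin{equation}\label{eq:push}
e\cdot g(y(b)/R)\ge\tfrac{\sqrt3}2\,w_i .
\end{equation}

\medskip
\textit{Step 4: Cutting through the surface layer.}
Each sector is the intersection of two open half-planes $H_\ell$, with boundary lines $\ell$ and inner unit normals $n_\ell$. By \eqref{eq:budget} and averaging over the apexes, we can choose the apexes, depending on $n$, such that for all these lines
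\begin{equation}\label{eq:line}
\sum_{x\in X_n,\ \dist(x,R\ell)\le5}t(x)d(x)\le C' .
\end{equation}
We claim that for every $\eta>0$ there is a $T$ such that, for large $n$, the following holds:
\begin{equation}\label{eq:orient}
\begin{gathered}
\text{if $x,x'\in X_n$, $|x-x'|<\tfrac32$, $t(x)\ge T$ and $[x,x']$ meets $R\ell$,}\\
\text{then $x-x'$ is within $\eta$ of some $e_k$.}
\end{gathered}
\end{equation}
By \eqref{eq:line}, the points within distance $4$ of the chord $R\ell\cap B_{R-T+3}$ have total excess at most $2C'/T$. So they are regular if $T$ is large. Between neighbours $x,x'$ the orientation of the hexagon in Lemma~\ref{lem:cell} changes by at most $C(d(x)+d(x'))$. Following the Voronoi cells along the chord, we see that it varies by $O(1/T)$ in total. Finally, $\ell$ meets $B_{1-L/2}$, so it crosses a fixed circle in $B\setminus P$ of radius greater than $1-L/2$. There the orientation agrees with that of $\Lambda_n$ up to $O(1/R)$. This proves \eqref{eq:orient}.

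\medskip
\textit{Step 5: The competitor.}
Fix $\kappa>0$, then $\eta\ll\kappa$, and then $T$ as in Step~4. Let $Y_n'$ be obtained from $Y_n$ by deleting the points with $t(x)<T$ that lie within distance $2$ of one of the lines $R\ell$. The number of deleted points is bounded, and $|W|=O(R)$ at each of them. With $\psi=\sum_\ell n_\ell\chi_{H_\ell}$ put
\[
X'=\Big\{x+\tfrac1R(g+\kappa\psi)\big(\tfrac xR\big):x\in Y_n'\Big\}\cup\Big\{a+\tfrac\kappa R\psi\big(\tfrac aR\big):a\in A_n\Big\}.
\]
We check that $X'$ is a packing. Only pairs whose original distance is less than $\frac32$ matter. A distance does not decrease if the relative displacement has a nonnegative scalar product with the original difference. Each term of $\psi$ has this property for all pairs, which settles the pairs in $A_n$.

Let $x,x'\in Y_n'$ with $x\in R\Sigma$ and $x'\notin R\Sigma$. Then $x'\notin RH_\ell$ for a side $\ell$ of $\Sigma$, so $(x-x')\cdot n_\ell>0$. By \eqref{eq:orient}, $x-x'$ is within $\eta$ of a lattice direction $e$. Since $\frac\pi6<\phi<\frac\pi2$, the line $\ell$ is not parallel to $e$, and thus $e\cdot n_\ell\ge1/C'$. Moreover, the angle between $n_\ell$ and $\nu_\Sigma$ is less than $\frac\pi3$. So $e$ cannot make the angle $\frac{5\pi}6$ with $\nu_\Sigma$, which means that $e\cdot\nu_\Sigma\ge0$. Consequently
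\[
(x-x')\cdot(w_\Sigma\nu_\Sigma+\kappa n_\ell)\ge-w_\Sigma\eta+\kappa(1/C'-\eta)\ge0 .
\]
Summing over the sectors settles the pairs in $Y_n'$.

A remaining pair consists of $a$ and $y(b)$ for an exit $(a,b)$ with direction $e$. By \eqref{eq:exit} and \eqref{eq:push}, the $e$-component of its new difference is at least
\[
1+\tfrac1R\big(-\tfrac12w_i+\tfrac{\sqrt3}2w_i-o(1)\big)\ge1 .
\]
Here the contribution of $\psi$ is at least $-o(1)$, because it is nonnegative in the direction $y(b)-a=e+O(1/R)$.

Thus $X'$ is a packing with $n+O(1)$ points. By \eqref{eq:cost}, the displacements lower $\sum W$ by at most $(C\,\mathcal C(\Omega)+C'\kappa+o(1))R^2$, where $C'$ does not depend on $\kappa$. Now \eqref{eq:compare} and \eqref{eq:gain} give $\mathcal G(\Omega)\le C\,\mathcal C(\Omega)+C'\kappa$. Let $\kappa\to0$, then $L\to0$, and then $s\to0$. Since $U\in L^1(B)$, the right side tends to zero. By \eqref{eq:G}, $\mu=0$.
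\end{proof}

\subsection{Proof of the main theorem}\label{sec:two}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a small $s>0$ with $4s<\delta$ and consider any sequence of optimal packings $X$ with $n\to\infty$. Let $D_c$ be the total excess in $B_{0.95R}$. By Propositions~\ref{prop:vanish} and~\ref{prop:rigid} there is a lattice $\Lambda$ for which
\begin{equation}\label{eq:central}
|u|\le CD_c/R\qquad\text{on }\Lambda\cap B_{0.9R}.
\end{equation}
By the same propositions and Remark~\ref{rem:two}, $X$ is $o(1/R)$-close to $\Lambda$ on $B_{(1-2s^2/3)R}$. After a rotation, $\Lambda$ is a translate of $\Lambda_0$. We consider the sets
\begin{gather*}
K=K(r,h)=\{z:\ |z|\le r,\ \ z\cdot\nu_k\le h\ \text{ for all }k\},\\
(1-2s^2)R\le r\le(1-s^2)R,\qquad(1-3s)R\le h\le(1-s)R .
\end{gather*}
They contain $B_{0.97R}$. An \emph{exit} is now a bond $(a,b)$ with $a\in K$ and $b=a+e\notin K$. We write $\sigma_\beta$ for the force between the two points of $X$ that correspond to a bond $\beta$.

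\medskip
\textit{Step 1: Bounds on the forces.}
Given a pair at distance one, put $\xi=x-x'$ and test \eqref{eq:balance} with $v=\xi\chi_H$, where $H$ is a half-plane with inner normal $\xi$ that contains $x$ but not $x'$. All terms on the right are nonnegative, so $\sigma_{xx'}\le CR^3$.

Next let $v=0$ on $y(\Lambda\cap K)$. At every other point $x$ let $v(x)$ be a vector $e_k$ that maximizes $e_k\cdot x$. Pairs of such points contribute nonnegative terms to \eqref{eq:balance}. For an exit we have $e\cdot b>\frac12$. Indeed, either $|b|>|a|$, or the bond crosses a flat side, in which case $b$ is almost parallel to its normal. Hence $e\cdot y(b)>0$. The angle between $e$ and $v(y(b))$ is then less than $\frac{2\pi}3$, so it is at most $\frac\pi3$. We conclude that $\sum_{\rm exits}\sigma_\beta\le CR\,(n-\#(\Lambda\cap K))$. The same argument applies to the full disc $K(r,\infty)$, and therefore
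\begin{equation}\label{eq:forces}
\sum_{\text{exits of }K(r,h)}\sigma_\beta\le Cs^{3/2}R^3,\qquad\sum_{\text{exits of }K(r,\infty)}\sigma_\beta\le Cs^2R^3 .
\end{equation}

\medskip
\textit{Step 2: Virtual work.}
A \emph{row} $\row$ is a nonempty intersection of $\Lambda\cap K$ with a line in a direction $e\in\{e_0,e_1,e_2\}$. Its \emph{level} is the distance of the line from $0$. Its \emph{foot} $a_\row$ is a lattice point of the line with minimal $|a\cdot e|$; this point belongs to $K$. Let $f(\row)$ be the sum of the forces on the two exits at the ends of the row, and put
\[
m(\row)=|e\cdot u(a_\row)|,\qquad I(\row)=\Big|\sum_{a\in\row}a\cdot e\Big| .
\]
We call a row \emph{central} if its level is at most $0.89R$, and \emph{outer} otherwise. Every point of $\Lambda\cap K$ lies on at least two central rows. Outer rows are complete chords of the disc $K(r,\infty)$ and are parallel to the nearby flat side. On both sides of the foot, central rows have length at least $R/3$ and outer rows have length at least $\sqrt sR$. A complete chord has $I\le CR$, and each point removed by a flat side changes $I$ by at most $R$. So the sum of $I$ over all rows is at most $Cs^{3/2}R^3$.

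Orient each bond $\beta\subset K$ away from the foot of its row, with direction $e_\beta$. Let $p_\beta$ be the sum of $a\cdot e_\beta$ over the points of the row beyond the midpoint of $\beta$, and let $\delta_\beta=\dist(\beta,\partial K)$. Then $p_\beta\le R^2$, and
\begin{equation}\label{eq:p}
p_\beta\ge cR(1+\delta_\beta)\ \text{ on central rows},\qquad p_\beta\ge c\sqrt sR(1+\delta_\beta)\ \text{ on outer rows}.
\end{equation}
Also $p_\beta\ge cR^2$ for $\beta\subset B_{0.96R}$. Put
\[
\Gamma=\sum_{\beta\subset K}p_\beta\gamma_\beta,\qquad Q=\sum_{\beta\subset K}|\Delta_\beta u|^2,\qquad\omega=\max_{\Lambda\cap K}|u|,\qquad\omega^+=\max_{\Lambda\cap K^2}|u| .
\]
By Lemma~\ref{lem:cell}, $\Gamma\ge cR^2D_c$. So \eqref{eq:central} gives
\begin{equation}\label{eq:m}
m(\row)\le C\Gamma/R^3\qquad\text{for central rows}.
\end{equation}
Let $a$ be a point of $\Lambda\cap K$ and choose two central rows through it. Integrating \eqref{eq:bond} along them, we obtain
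\begin{equation}\label{eq:ray}
|u(a)|\le C\Big(\Gamma/R^3+Q+\sum_{\beta\in Z(a)}\gamma_\beta\Big),
\end{equation}
where $Z(a)$ is the set of bonds between $a$ and the two feet.

Now test \eqref{eq:balance} with $v(y(a))=u(a)$ for $a\in K$ and $v=0$ elsewhere. On the left we use $y\cdot u\ge a\cdot u=\frac23\sum_j(a\cdot e_j)(e_j\cdot u)$ and sum by parts along each row, starting at its foot. By \eqref{eq:bond}, the left side is at least
\[
\tfrac23\Big(\Gamma-R^2Q-\sum_\row I(\row)m(\row)\Big).
\]
On the right, a bond $\beta\subset K$ with $\sigma_\beta>0$ satisfies $|e_\beta+\Delta_\beta u|=1$, and so it contributes $\frac12\sigma_\beta|\Delta_\beta u|^2$. An exit $(a,b)$ at the end of a row $\row$ contributes
\[
-\sigma_\beta\,(e+u(b)-u(a))\cdot u(a)\le\sigma_\beta\,\big(m(\row)+Q+2\omega\omega^+\big),
\]
again by \eqref{eq:bond}. With Step~1 we arrive at
\begin{equation}\label{eq:work}
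\Gamma\le C\sum_\row(f(\row)+I(\row))\,m(\row)+CR^3(Q+\omega\omega^+).
\end{equation}
By \eqref{eq:forces} and \eqref{eq:m}, the central rows contribute at most $Cs^{3/2}\Gamma$ to the sum.

\medskip
\textit{Step 3: The outer rows.}
We call $(r,h)$ \emph{good} if, for each flat side and each $j\ge0$, the outer rows next to this side with level in $[h-j,h]$ satisfy
\begin{equation}\label{eq:good}
\sum f(\row)\le C_2\,sR^2(1+j).
\end{equation}
For fixed $r$, the forces $f(\row)$ of these rows are exit forces of the disc $K(r,\infty)$ and do not depend on $h$. Their total is at most $Cs^2R^3$. By the Hardy--Littlewood maximal inequality we can choose the absolute constant $C_2$ such that, for every $r$, the values of $h$ which are not good have measure at most $sR/4$.

Let $(r,h)$ be good, and let $\row$ be an outer row next to the side with normal $\nu_k$. Let $J(\row)$ be the set of its points within distance $l=\sqrt sR/2$ of the foot. Comparing the foot with the points of $J(\row)$ on either side by \eqref{eq:bond}, and then using \eqref{eq:ray}, we get
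\begin{equation}\label{eq:outer}
m(\row)\le Q+\frac Cl\sum_{a\in J(\row)}|u(a)|\le C\Big(\Gamma/R^3+Q+\frac1l\sum_{a\in J(\row)}\sum_{\beta\in Z(a)}\gamma_\beta\Big).
\end{equation}
For $a\in J(\row)$ we have $|a|\le a\cdot\nu_k+sR/2$ and $r\ge h+sR/2$. Hence $\dist(a,\partial K)=h-a\cdot\nu_k$. The feet of the two central rows through $a$ lie in $B_{0.6R}$. Since $\dist(\cdot,\partial K)$ is concave on $K$, it follows that
\[
h-z\cdot\nu_k\le C\dist(z,\partial K)
\]
on the segments from $a$ to these feet. So a given bond $\beta$ occurs in \eqref{eq:outer} at most once for each row, and only for rows with level in $[h-C(1+\delta_\beta),h]$. By \eqref{eq:good}, the sum of $f+I$ over those rows is at most $CsR^2(1+\delta_\beta)$ for large $n$. The bonds in question lie on central rows. Thus \eqref{eq:forces} and \eqref{eq:p} yield
\[
\sum_{\row\text{ outer}}(f+I)\,m\le Cs^2\Gamma+CR^3Q+\frac{CsR^2}{lR}\,\Gamma\le C\sqrt s\,\Gamma+CR^3Q .
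\]
For small $s$ the linear terms in \eqref{eq:work} can be absorbed, and we have proved that
\begin{equation}\label{eq:key}
\Gamma\le CR^3(Q+\omega\omega^+)\qquad\text{if $(r,h)$ is good}.
\end{equation}

\medskip
\textit{Step 4: Iteration.}
By Fubini's theorem there is an $h_0\in[(1-2s)R,(1-s)R]$ such that
\[
K_\tau=K\big((1-s^2)R-\tau,\ h_0-\tau\big)
\]
has good parameters for all $\tau\in[0,s^2R]$ outside a set of measure $s^2R/4$. We call these $\tau$ good. Let $D(\tau)$ be the total excess in $K_\tau$. It is nonincreasing in $\tau$, and $D(0)=o(1)$.

Let $\tau$ be good and $R^{2/3}\le\lambda\le\tau$. Apply Proposition~\ref{prop:rigid} to $K_\tau^3$ with margin $\lambda-3$, and compare the resulting lattice with $\Lambda$ by \eqref{eq:central} and Remark~\ref{rem:two}. For $K=K_\tau$ this gives
\begin{equation}\label{eq:apriori}
\omega^+\le C\Big(\frac R\lambda\Big)^2\frac{D(\tau-\lambda)}R,\qquad Q\le C\Big(\frac R\lambda\Big)^4\frac{D(\tau-\lambda)^2}R .
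\end{equation}
On the other hand, $\Gamma\ge c\sqrt sR\lambda\,D(\tau+\lambda)$ by \eqref{eq:p} and Lemma~\ref{lem:cell}. So \eqref{eq:key} implies
\[
D(\tau+\lambda)\le C'(R/\lambda)^5D(\tau-\lambda)^2 .
\]

We iterate this in the manner of De Giorgi. Put $\lambda_j=2^{-j}s^2R/16$ and $\tau_0'=0$. Choose a good $\tau_j\ge\tau_j'+\lambda_j$ such that the good values in $[\tau_j'+\lambda_j,\tau_j]$ have measure at most $\lambda_j$, and set $\tau_{j+1}'=\tau_j+\lambda_j$. These choices pass over good values of total measure at most $3\sum_j\lambda_j=3s^2R/8$, so they are always possible within $[0,s^2R]$.

As long as $\lambda_j\ge R^{2/3}$, we have $D(\tau_{j+1}')\le C'32^jD(\tau_j')^2$, where we may take $C'\geq1$. The numbers $E_j=C'32^{j+1}D(\tau_j')$ therefore satisfy $E_{j+1}\le E_j^2$, and $E_0\le\frac12$ for large $n$. Let $j$ be the first index with $2^j\ge10\log_2R$. Then $\lambda_j\ge cs^2R/\log R$ and $D(\tau_j')\le R^{-10}$.

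\medskip
\textit{Step 5: Conclusion.}
Take $K=K_{\tau_j}$ for this index. By \eqref{eq:apriori}, $\omega\le\omega^+\le R^{-10}$, and trivially $Q\le CR^2\omega^2$. Hence \eqref{eq:key} gives
\[
\Gamma\le CR^{-5}\omega .
\]
By \eqref{eq:p}, $\sum_{\beta\subset K}\gamma_\beta\le\Gamma$ for large $n$. So \eqref{eq:ray} gives
\[
\omega\le C(\Gamma+Q)\le CR^{-5}\omega .
\]
Thus $\omega=0$, that is, $y(a)=a$ for all $a\in\Lambda\cap K$. Since $K\supset B_{(1-3s)R}$ and $X$ is close to $\Lambda$ there, the sets $X$ and $\Lambda$ coincide on $B_{(1-\delta)R}$.
\end{proof}

\end{document}
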